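\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nr}{\mathrm{nr}}
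\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sH}{\mathsf H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\title{The unramified Brauer group of homogeneous spaces:\\ an exact reduction to finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a homogeneous space of a smooth connected linear algebraic group over any field, with arbitrary stabilizers. We construct a homogeneous space $W$ with finite stabilizers and a morphism $W\to V$ inducing an isomorphism of the whole unramified Brauer groups, over every extension of the base field. The same holds for unramified cohomology in all degrees with coefficients of odd order, and the oddness cannot be dropped. We also give a criterion for $V$ to be stably birational to a space with finite stabilizers, and we compute the $p$-primary unramified Brauer group for smooth stabilizers over a perfect field of characteristic $p$.

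\medskip
Keywords: Brauer group, homogeneous spaces, unramified cohomology, stable rationality.
\end{abstract}

\section*{Introduction}

Let $V=G\backslash G'$ be a homogeneous space of a semisimple simply connected group $G'$ over a field $k$. For connected or commutative $G$, the algebraic part of the unramified Brauer group $\Br_\nr V$ was computed by Borovoi, Demarche and Harari \cite{BDH}. For finite $G$ it was computed by Lucchini Arteche \cite{LA14}, who later obtained the whole group over most fields of characteristic $0$ \cite{LA19}. The passage from finite to arbitrary stabilizers is the main result of \cite[Th\'eor\`emes 6 et 9, Corollaires 7 et 12]{LA15}. It attaches to $G$ a finite subquotient $H$ such that an \emph{algebraic} class on $V$ is unramified exactly when its image on a homogeneous space with stabilizer $H$ is. There the field is of characteristic $0$ or finite. In the second case $G^\circ$ must be reductive, and the order of $G/G^\circ$ and the degree of a splitting field of the torus quotient of $G^\circ$ must be prime to the characteristic.

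That result is a test for ramification. It does not identify the two unramified groups, and it leaves aside transcendental classes and $p$-torsion. It is guided by the idea that a finite group carries all the relevant information, and the exact form of this idea would be the following principle:

\medskip
\emph{Every homogeneous space has the same unramified invariants as some homogeneous space with finite stabilizers.}
\medskip

\noindent One can ask whether it holds
\begin{enumerate}
\item for the whole unramified Brauer group;
\item for all unramified cohomology;
\item for the stable birational type itself.
\end{enumerate}

The first question has a positive answer with no hypothesis at all, and so does the second away from the prime $2$.

\begin{thm}\label{main}
Let $k$ be any field, $G'$ a smooth connected $k$-group, and $V$ a homogeneous space of $G'$ whose geometric stabilizers are affine group schemes. There exist an integer $N$, a homogeneous space $W$ of $G'\times\SL_N$ with finite geometric stabilizers, and an equivariant morphism $f:W\to V$ such that, for every field extension $K/k$:
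\begin{enumerate}
\item[(a)] the map $W(K)\to V(K)$ is surjective;
\item[(b)] the map $f^*:\Br_\nr V_K\to\Br_\nr W_K$ is an isomorphism;
\item[(c)] the map $f^*:H^n_\nr(V_K,A)\to H^n_\nr(W_K,A)$ is an isomorphism for all $n$ and all finite Galois modules $A$ over $K$ whose order is odd and invertible in $k$.
\end{enumerate}
\end{thm}

Here $V$ need not have a rational point, and its stabilizers need not be smooth. Statement (b) includes the $p$-torsion in characteristic $p$. Applied to $K$ and to its separable closure, it also identifies the algebraic parts.

For the third question, suppose that $V=G\backslash G'$. Put
\[F=G/G^\circ,\qquad \Pi=F(\bar k)\rtimes\Gamma_k,\qquad M_G=\Hom(G^\circ_{\bar k},\Gm)\otimes\Q .\]
Then $M_G$ is a rational representation of $\Pi$. A rational representation is called \emph{virtual permutation} if it is a difference of two permutation representations. By the root system of $G$ we mean that of the reductive quotient of $(G^\circ_{\bar k})_{\rm red}$.

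\begin{thm}\label{bir}
Let $V=G\backslash G'$ with $G'$ semisimple. Consider the conditions:
\begin{enumerate}
\item[(i)] $M_G$ is a virtual permutation representation of $\Pi$;
\item[(ii)] in Theorem \ref{main}, $f$ can be chosen with stably rational generic fibre;
\item[(iii)] $V$ is stably birational to a homogeneous space of a semisimple group with finite stabilizers;
\item[(iv)] $M_G^F$ is a virtual permutation representation of $\Gamma_k$.
\end{enumerate}
Then {\rm(ii)} implies {\rm(i)}, and {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}. Suppose that the root system of $G$ has no component of type $F_4,E_6,E_7,E_8$, and that $\Pi$ induces no triality on a component of type $D_4$. Then {\rm(i)} implies {\rm(ii)}. If moreover $F$ acts trivially on $M_G$, for instance if $G$ is connected, the four conditions are equivalent.
\end{thm}

A single torus of dimension $4$ over a number field shows that Theorem \ref{main} is sharp in three ways (Proposition \ref{sharp}). The finite group cannot be required to be a subgroup of $G$; statement (c) fails for coefficients of even order, already in degree $2$; and (iii) can fail. Thus the principle is false in general in its second and third readings. Theorem \ref{bir} leaves two points undecided: whether (i) implies (ii) for the excluded root systems, and whether (iv) implies (iii) when $F$ acts nontrivially on $M_G$.

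\begin{rem}
Several ideas come from earlier work. Property (a) is obtained by multiplying a torus by a suitable integer, as in Chernousov, Gille and Reichstein \cite{CGR}. Their finite subgroups are those used in \cite{LA15}; see also \cite[Lemma 2.3]{LW} for the detection of geometric unramified classes by finite subgroups. Saltman passed from multiplicative invariants to linear invariants of finite groups by means of sublattices of finite index, cf.\ \cite[\S8]{CTS07}. For $G=\mathrm{PGL}_\ell$ with $\ell$ prime, over an algebraically closed field of characteristic $0$, condition (iii) is a theorem of Beneish \cite{Ben}. Demarche and Lucchini Arteche \cite{DLA} reduced the Hasse principle to finite stabilizers by a fibration method. What we add is a way of enlarging a maximal torus of $G$ by a quasi-trivial factor, and then choosing inside its isogeny class a torus with no unramified invariants of the kinds in (b) and (c).
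\end{rem}

The text is organized as follows. Section \ref{snot} fixes the notation. In Section \ref{scomp} we compare unramified invariants along a class of morphisms that we call admissible. Section \ref{sexist} proves that such morphisms exist, which gives Theorem \ref{main}. Section \ref{sbir} contains Theorem \ref{bir} and the counterexample. Section \ref{sapp} gives applications: a formula for the whole group $\Br_\nr V$ in characteristic $0$, a consequence for the Brauer--Manin obstruction, and a formula for the $p$-primary part that the hypotheses of \cite{LA15} exclude. An appendix proves a lemma on $\ell$-adic representations, which is the only place where the prime $2$ is set aside.

\section{Notation and preliminaries}\label{snot}

For a field $k$ of characteristic $p\ge0$, we write $k^s\subset\bar k$ for a separable and an algebraic closure, and $\Gamma_k$ for the absolute Galois group. Groups are group schemes of finite type, possibly non-reduced. Varieties are smooth and geometrically integral. The character module of $G$ is $\hat G$. The $\ell$-primary part of an abelian group $B$ is $B\{\ell\}$. The subgroup $\Sha^i_\cyc$ of $H^i$ consists of the classes that vanish on all procyclic subgroups.

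\paragraph{Unramified classes.}
Let $\sH$ denote either $\Br$ or $H^n(-,A)$, where $A$ is a finite $\Gamma_K$-module of order invertible in $K$. For a finitely generated extension $E/K$, the group $\sH_\nr(E/K)$ consists of the classes in $\sH(E)$ that come from every discrete valuation ring containing $K$ with fraction field $E$. This condition can be tested after completion, and it is preserved by field extensions. For a $K$-variety $X$ we put $\sH_\nr(X)=\sH_\nr(K(X)/K)$. By purity \cite{Ces}, one has $\Br_\nr X\subset\Br X$, with equality if $X$ is proper.

\begin{lem}\label{fibre}
Let $E/K$ be finitely generated and let $X$ be an $E$-variety with an $E$-point. If $\sH(E)\to\sH_\nr(E(X)/E)$ is surjective, then $\sH_\nr(E/K)\to\sH_\nr(E(X)/K)$ is an isomorphism.
\end{lem}

\begin{proof}
The rational point embeds $E(X)$ in an iterated Laurent series field over $E$, so $\sH(E)\to\sH(E(X))$ is injective. A class in $\sH_\nr(E(X)/K)$ is unramified over $E$, hence comes from some $\beta\in\sH(E)$. Let $v$ be a discrete valuation of $E/K$. The completion $E_v$ contains a copy of $K((t))$, so it has infinite transcendence degree over $E$. By the implicit function theorem, $X$ has an $E_v$-point near the given point whose \'etale coordinates are algebraically independent over $E$. This gives inclusions $E\subset E(X)\subset E_v$. The induced valuation of $E(X)$ is discrete, with completion $E_v$. Hence $\beta$ is unramified at $v$.
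\end{proof}

For $X=\mathbb P^1_E$ the hypothesis is classical, also for the $p$-torsion of $\Br$. One recovers the invariance of $\sH_\nr$ under purely transcendental extensions.

\paragraph{Lattices.}
Let $\Delta$ be a finite group. A $\Delta$-lattice $M$ is \emph{flasque} if $\hat H^{-1}(\Delta',M)=0$ for all subgroups $\Delta'$, and \emph{coflasque} if $H^1(\Delta',M)=0$ for all $\Delta'$. Permutation lattices have both properties. By \cite[Lemma 0.6]{CTS87} there are exact sequences
\begin{gather}
0\to P\to S\to M\to0,\label{res1}\\
0\to M\to C\to P'\to0,\label{res2}
\end{gather}
with $P,P'$ permutation, $S$ flasque and $C$ coflasque. The first exists for every finitely generated module $M$.

An \emph{$\ell$-permutation} module is a direct summand of a permutation $\Z_\ell[\Delta]$-lattice. We apply the same word to $M$ when $M\otimes\Z_\ell$ is such a module. An extension of two $\ell$-permutation modules splits. We write $[M]$ for the class of $M\otimes\Q$ in the group of virtual rational representations modulo permutation representations. Taking invariants under a normal subgroup preserves permutation modules, so the vanishing of $[M]$ is unaffected by inflation.

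\paragraph{Gerbes.}
A gerbe over $k$ is an fppf gerbe with affine automorphism groups of finite type. It is \emph{finite} if these groups are. A gerbe is a smooth algebraic stack, so it has a point over a finite separable extension. If $V$ is a homogeneous space of $G'$ with affine stabilizers, then $[V/G']$ is a gerbe. Conversely, a $G'$-torsor over a gerbe, on which the automorphism groups act faithfully, is a homogeneous space of $G'$.

\section{Comparison of unramified invariants}\label{scomp}

\begin{defi}
A $\Delta$-lattice $L$ is \emph{admissible} if there is an exact sequence
\begin{equation}\label{adm}
0\to L\to P_1\to S\to0
\end{equation}
in which $P_1$ is a permutation lattice and $S$ is flasque, coflasque, and $\ell$-permutation for every odd prime $\ell$. A torus over a field $E$ is admissible if its character module comes from an admissible lattice through a homomorphism $\Gamma_E\to\Delta$.

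A smooth morphism of varieties $W\to V$ is admissible if its fibre $X$ over any field-valued point $\Spec K\to V$ has the following properties: $X$ is a variety with a $K$-point, and $K(X)$ is stably isomorphic over $K$ to $E(R)$, for some purely transcendental extension $E/K$ and some admissible $E$-torus $R$.
\end{defi}

\begin{lem}\label{torus}
Let $R$ be an admissible $E$-torus. Let $\sH$ be $\Br$, or $H^n(-,A)$ with $A$ of odd order. Then $\sH_\nr(E(R)/E)=\sH(E)$.
\end{lem}

\begin{proof}
Let $X$ be a smooth projective toric compactification of $R$ \cite{CHS}. The variety $X_{E^s}$ is rational, so $\Br X_{E^s}=0$ and $\Br X/\Br E=H^1(E,\Pic X_{E^s})$. The boundary divisors give a flasque resolution of $L$ with last term $\Pic X_{E^s}$. Since \eqref{adm} is another one, $\Pic X_{E^s}$ and $S$ agree up to permutation summands. As $S$ is coflasque, $\Br X=\Br E$.

For the second case, dualize \eqref{adm} to $1\to S'\to P'\to R\to1$, where the torus $P'$ is quasi-trivial, hence rational. Let $\ell$ be odd. Since $S$ is $\ell$-permutation, Hilbert's Theorem 90 gives $H^1(-,S')\{\ell\}=0$ over every extension of $E$. Restricting to a Sylow pro-$\ell$ subgroup, we see that the generic fibre of $P'\to R$ acquires a point in an extension of degree prime to $\ell$. Therefore $H^n(E(R),A)\to H^n(E(P'),A)$ is injective. An unramified class becomes constant over $E(P')$, so it is constant.
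\end{proof}

\begin{pro}\label{compare}
An admissible morphism $f:W\to V$ has properties {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main}.
\end{pro}

\begin{proof}
Property (a) is part of the definition. Put $K'=K(V)$ and let $X$, $E$, $R$ be attached to the point $\Spec K'\to V$. Then
\[\sH(K')=\sH_\nr(E/K')=\sH_\nr(E(R)/K')=\sH_\nr(K'(X)/K').\]
The outer equalities hold by stable invariance, and the middle one by Lemmas \ref{torus} and \ref{fibre}. Now apply Lemma \ref{fibre} to the $K'$-variety $X$.
\end{proof}

\section{Existence of spaces with finite stabilizers}\label{sexist}

By Proposition \ref{compare}, Theorem \ref{main} follows from the next statement.

\begin{pro}\label{exist}
Let $G'$ and $V$ be as in Theorem \ref{main}. For some $N$ there is a homogeneous space $W$ of $G'\times\SL_N$ with finite stabilizers and an equivariant admissible morphism $W\to V$.
\end{pro}

We first show that every torus, after multiplication by a quasi-trivial one, is isogenous to an admissible torus.

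\begin{lem}\label{lattice}
For every $\Delta$-lattice $M$ there is a permutation lattice $P_0$ such that $M\oplus P_0$ has an admissible sublattice $L$ of finite index. If $[M]=0$, one can take for $L$ a permutation lattice.
\end{lem}

\begin{proof}
It is enough to find an admissible $L$ with $[L]=[M]$. Indeed, $L\oplus P$ and $M\oplus P_0$ are then rationally isomorphic for suitable permutation lattices $P$ and $P_0$, and $L\oplus P$ is again admissible. Taking $L=0$ gives the last assertion.

Let $M'$ be a complement of $M\otimes\Q$ in a free $\Q[\Delta]$-module, so that $[M']=-[M]$. Let $\ell$ be an odd prime dividing $|\Delta|$. By Lemma \ref{odd} of the appendix, there are $\ell$-permutation modules $B,B'$ with
\[(M'\otimes\Q_\ell)\oplus B[1/\ell]\cong B'[1/\ell].\]
Adding a complement of $B$ to both sides, we may assume that $B$ is a permutation module. So, after adding a permutation representation to $M'$, the space $M'\otimes\Q_\ell$ contains an $\ell$-permutation lattice of full rank for each of these finitely many $\ell$. Choose a lattice $S_0\subset M'$ with these completions. At a prime not dividing $|\Delta|$ every lattice is projective. Thus $S_0$ is $\ell$-permutation for all odd $\ell$.

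Apply \eqref{res1} to $S_0$, and then \eqref{res2} to the resulting flasque lattice:
\[0\to P\to S_1\to S_0\to0,\qquad 0\to S_1\to S\to P'\to0.\]
The lattice $S$ is coflasque by construction. It is flasque because $S_1$ and $P'$ are. Both sequences split at each odd $\ell$, so $S$ is $\ell$-permutation. Finally $[S]=-[M]$. The kernel $L$ of any surjection from a permutation lattice onto $S$ is admissible and satisfies $[L]=[M]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $\cG=[V/G']$. In four steps we construct a finite gerbe $\cH$ and a smooth morphism $\cH\to\cG$ with the following property.

\begin{quote}
$(*)$ The fibre over any $x\in\cG(K)$ maps smoothly to a rational $K$-variety $Y$ with $Y(K)\ne\emptyset$. The fibre of this map over any $y\in Y(E)$ is a quotient stack $[R/P]$, where $R$ is an admissible $E$-torus and $P$ is a quasi-trivial $E$-torus acting through a homomorphism $P\to R$.
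\end{quote}

\emph{Step 1: Frobenius.} Write $\cG_{k^s}=BG$. We claim that we may assume that $G$ is smooth and that the centralizer in $G^\circ$ of a maximal torus $T$ is $T\times U$, with $U$ split unipotent. This is automatic when $k$ is perfect and $G$ is smooth, in particular when $p=0$.

If $p>0$, let $G_r$ be the $r$-th Frobenius kernel. For large $r$ the group $G/G_r$ is smooth \cite[VII$_{\rm A}$, 8.3]{SGA3}, so it is the reduced subscheme of the Frobenius twist $G^{(p^r)}$. This twist is the base change of $G$ to $(k^s)^{1/p^r}$. The required decomposition exists for $(G_{\bar k})_{\rm red}$, hence for $G/G_r$ when $r$ is large. Frobenius kernels are functorial, so dividing the automorphism groups by them gives a gerbe $\cG\to\cG_1$. Suppose that a finite gerbe $\cH_1\to\cG_1$ satisfies $(*)$. Then $\cH_1\times_{\cG_1}\cG$ is a finite gerbe, and its fibres over $\cG$ are fibres of $\cH_1\to\cG_1$. This proves the claim.

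\emph{Step 2: maximal tori.} Let $\cN$ be the stack of pairs formed by an object $x$ of $\cG$ and a maximal torus of $\Aut(x)$. It is a gerbe, with $\cN_{k^s}=BN_G(T)$. The fibre of $\cN\to\cG$ over $x\in\cG(K)$ is the variety of maximal tori of $\Aut(x)$. It has a $K$-point and is $K$-rational \cite[XIV, 1.1 and 6.1]{SGA3}.

\emph{Step 3: the unipotent part.} Let $\cN\to\cQ$ be the quotient by the tautological torus. This torus descends to $\cQ$, and we still denote it by $T$. The automorphism groups of $\cQ$ are smooth. Their identity components are unipotent and split over a separable extension, hence split \cite[B.3.4]{CGP}.

Choose a finite Galois extension $k_1/k$ and an object $z\in\cQ(k_1)$, with automorphism group $Q$. Enlarging $k_1$, we may assume that $z$ is isomorphic to all its Galois conjugates, that every geometric component of $Q$ has a $k_1$-point, and that $z^*T$ is split. Let $\Omega$ be the group of semilinear automorphisms of $z$. It is an extension of $\Gal(k_1/k)$ by $Q(k_1)$, and $\Omega/Q^\circ(k_1)$ is finite.

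There is a finite subgroup $\Delta\subset\Omega$ mapping onto $\Omega/Q^\circ(k_1)$. If $p>0$, this is because $Q^\circ(k_1)$ is nilpotent of finite exponent, so that $\Omega$ is locally finite. If $p=0$, the group $Q^\circ(k_1)$ has an $\Omega$-stable filtration whose quotients are $\Q$-vector spaces, so the extension splits.

We obtain a finite \'etale gerbe $\cQ'=[\Spec k_1/\Delta]$ and a representable morphism $\cQ'\to\cQ$. Since $\Delta$ meets every component of $Q$, each fibre of this morphism is homogeneous under a split unipotent group. By a theorem of Rosenlicht such a variety is an affine space, see \cite{Bri}. Put $\cN'=\cN\times_\cQ\cQ'$. Together with Step 2, this shows that each fibre $Y$ of $\cN'\to\cG$ is a rational variety with a rational point.

\emph{Step 4: the isogeny.} The stack $\cN'$ is a gerbe over $\cQ'$ banded by $T$, and $\hat T$ is a $\Delta$-lattice. Its class $\xi\in H^2(\cQ',T)$ lies in the cohomology of the profinite group $\pi_1(\cQ')$, so it has finite order $m$. Lemma \ref{lattice}, applied to $\hat T$, gives an isogeny of tori over $\cQ'$
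\[\phi:T\times P\to R,\]
with $P$ quasi-trivial and $R$ admissible. The homomorphism $m\phi$ kills the class $(\xi,0)$ of the gerbe $\cN''=\cN'\times_{\cQ'}BP$. Hence there is a morphism of gerbes $\cN''\to BR$ over $\cQ'$ banded by $m\phi$. In other words, there is an $R$-torsor $\mathcal E\to\cN''$ on which $T\times P$ acts through $m\phi$.

Put $d=|\Delta|$, and let $\cH$ be the total space of the $R$-torsor $d\cdot\mathcal E$. As $dm\phi$ is an isogeny, $\cH$ is a gerbe over $\cQ'$ banded by $\ker(dm\phi)$. So it is a finite gerbe over $k$. At any field-valued point of $\cN''$, the torus $R$ is split by an extension of degree dividing $d$, so the torsor $d\cdot\mathcal E$ is trivial there. It follows that the fibres of $\cH\to\cN'$ are the stacks $[R/P]$. This proves $(*)$.

\emph{Conclusion.} A point of $\cH$ over a finite extension of $k$ is a finite flat cover of $\cH$. Its structure sheaf gives a faithful vector bundle on $\cH$. Adding the inverse of the determinant, we get a faithful $\SL_N$-torsor. Let $W$ be the product over $\cH$ of this torsor and of the $G'$-torsor $V\times_\cG\cH$. It is a homogeneous space of $G'\times\SL_N$ with finite stabilizers, and it maps smoothly and equivariantly to $V$.

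The fibre $X$ of $W$ over a point of $V(K)$ is an $\SL_N$-torsor over the corresponding fibre of $\cH\to\cG$. By $(*)$ it is geometrically integral and has a $K$-point. Let $E=K(Y)$, and let $X'$ be the generic fibre of $X\to Y$. Then $X'\times_{[R/P]}R$ is both a $P$-torsor over $X'$ and an $\SL_N$-torsor over $R$. These two groups are rational and their torsors over fields are trivial. Hence $K(X)=E(X')$ is stably isomorphic to $E(R)$.
\end{proof}

\section{Stable birational equivalence and a counterexample}\label{sbir}

Let $X$ be a $\bar k$-variety on which a profinite group acts semilinearly and continuously, with $\Pic X$ finitely generated. Put
\[\chi(X)=[\Pic X]-[\bar k[X]^*/\bar k^*].\]
For a stable dense open subset $X'$, with set $D$ of boundary divisors, the sequence
\[0\to\bar k[X]^*\to\bar k[X']^*\to\Z^D\to\Pic X\to\Pic X'\to0\]
shows that $\chi(X')=\chi(X)$. Multiplying by an affine space does not change $\chi$ either. If $X$ is a homogeneous space of a semisimple group, its units are constant, and the character group of its stabilizer has finite index in $\Pic X$. So $\chi(X)$ is the class of that character group. It vanishes when the stabilizer is finite.

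\begin{proof}[Proof of Theorem \ref{bir}]
Clearly (ii) implies (iii). The invariant $\chi(V_{\bar k})$ for the group $\Gamma_k$ is $[M_G^F]$, so (iii) implies (iv).

Assume (ii). Let $V^\circ=G^\circ\backslash G'$ and $W^\circ=W\times_VV^\circ$. The latter is a geometrically connected, equivariant, finite \'etale cover of $W$, hence a homogeneous space with finite stabilizers. The varieties $V^\circ_{\bar k}$ and $W^\circ_{\bar k}$ are $\Pi$-equivariantly stably birational. Thus $[M_G]=\chi(V^\circ_{\bar k})=\chi(W^\circ_{\bar k})=0$, which is (i).

Assume (i) and the hypothesis on the root system $\Phi$. Step 1 of the construction changes neither $M_G$ nor $\Phi$. In Step 4 we have
\[\hat T\otimes\Q=M_G\oplus\Q\Phi .\]
Here $\pi_1(\cQ')$ acts on $M_G$ and on the Dynkin diagram through $\Pi$, and it acts on $\Q\Phi$ by automorphisms of $\Phi$. We claim that $[\Q\Phi]=0$. This representation is a sum of representations induced from stabilizers of irreducible components, so we may assume that $\Phi$ is irreducible.

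In types $A_1$, $B_n$, $C_n$ and $D_n$ without triality, the group permutes a set $\{\pm e_i\}$, where $(e_i)$ is a basis. Then $\Q\Phi$ is the permutation representation on this set minus the one on the pairs $\{e_i,-e_i\}$. In types $A_n$ with $n\ge2$ and $G_2$, we have $\Aut\Phi=S_{n+1}\times\{\pm1\}$, with $n=2$ for $G_2$. Then $\Q\Phi$ is the product of $\Q^{n+1}-\Q$ and $\Q[\{\pm1\}]-\Q$. This proves the claim.

Hence $[\hat T]=0$, and Lemma \ref{lattice} allows us to take $R$ quasi-trivial. All fibres of $W\to V$ are then stably rational.
\end{proof}

Taking $G'=\SL_n$ and using the no-name lemma, we obtain the following statement on Noether's problem. It applies for example to $\mathrm{PGL}_n$ and $\mathrm{Spin}_n$ for every $n$.

\begin{cor}
Let $k$ be algebraically closed of characteristic $0$. Let $G$ be a connected linear group with no factor of type $F_4,E_6,E_7,E_8$. The field of invariants of a generically free representation of $G$ is stably isomorphic to the field of invariants of a faithful representation of a finite group.\qed
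\end{cor}

We turn to the counterexample. Let $\Lambda$ be the ring of Hurwitz quaternions, and let $\omega\in\Lambda^*$ have order $3$. The group $\Lambda^*\times\langle\omega\rangle$ acts on $\Lambda$, the first factor by left and the second by right multiplication. It contains $Q_8\times\langle\omega\rangle$, for which $\Lambda\otimes\Q$ is Serre's example of a rational representation that is not virtual permutation. Choose a number field $k$ with a Galois extension of group $\Lambda^*\times\langle\omega\rangle$. Let $T$ be the $k$-torus with $\hat T=\Lambda$, embed it in $\SL_n$, and put $V=T\backslash\SL_n$.

\begin{pro}\label{sharp}
\begin{enumerate}
\item There is no finite subgroup $H\subset T$ such that $H\backslash\SL_n\to V$ has properties {\rm(a)} and {\rm(b)} for all $K/k$.
\end{enumerate}
Let $W$ be any homogeneous space of a semisimple $k$-group with finite stabilizers.
\begin{enumerate}
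\item[2.] The varieties $V$ and $W$ are not stably birational.
\item[3.] No morphism $W\to V$ with property {\rm(a)} induces isomorphisms on $H^2_\nr(-,A)$ over all $K/k$ for all finite $2$-primary Galois modules $A$.
\end{enumerate}
\end{pro}

\begin{proof}
1. By (a) at the generic point, $H\backslash\SL_n$ is birational over $V$ to $V\times T/H$. The units span $\Lambda$, so the character lattice of $T/H$ is a left ideal of $\Lambda$. Such an ideal is principal, hence isomorphic to $\Lambda$ as a $Q_8$-module. Over the fixed field $K$ of $Q_8$ we therefore have, by \cite[Proposition 9.5]{CTS87},
\[\Br_\nr(T/H)_K/\Br K=\Sha^2_\cyc(Q_8,\Lambda).\]
A nontrivial cyclic subgroup of $Q_8$ fixes no nonzero vector, so its $H^2$ vanishes and the right side is all of $H^2(Q_8,\Lambda)$. The sublattice $\Lambda_0$ spanned by $Q_8$ has index $2$, and it is induced from the sign character of the centre. In the exact sequence
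\[H^2(Q_8,\Lambda)\to H^2(Q_8,\F_2)\to H^3(Q_8,\Lambda_0),\]
the second group has order $4$ and the third has order $2$. Hence the first is nonzero. So $T/H$ has a nonconstant unramified class over $K$, and its pullback to $V\times T/H$ does not come from $V$.

For the other two assertions we may extend $k$, and so assume that the splitting group of $T$ is $\Delta_0=Q_8\times\langle\omega\rangle$. We claim that \emph{$\Lambda\otimes\Q_2$ is not a difference of representations spanned by $2$-permutation $\Delta_0$-modules.} Suppose it is. Extend scalars to $\Z_2[\zeta_3]$ and take the $\zeta_3$-eigenspace of $\omega$. Transitive permutation modules of a $2$-group are indecomposable over this ring. So each $2$-permutation module becomes a permutation $Q_8$-module. In such a module the irreducible character of degree $2$ has even multiplicity, since every nontrivial subgroup contains the centre. In the eigenspace of $\Lambda$ it has multiplicity $1$. This proves the claim.

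2. By the claim, condition (iv) of Theorem \ref{bir} fails.

3. Suppose that such a morphism exists. Extend it to a morphism $Y\to X$ of smooth projective compactifications of $W$ and $V$. Both have rational points, and their geometric Picard groups are lattices. We have $[\Pic X_{\bar k}]=[\Lambda]$ and $[\Pic Y_{\bar k}]=0$. Let $\Delta=\Gal(k_1/k)$ be a finite quotient through which $\Gamma_k$ acts on these three lattices.

For a $\Delta$-lattice $M$, let $\Psi_X(M)$ be the group of unramified classes in $H^2(k(X),M\otimes\Gm)$ that vanish over $\bar k$, modulo constants. Its $2$-primary part is a direct limit of the analogous groups with coefficients $M\otimes\mu_{2^r}$. So $\Psi_X(M)\{2\}\to\Psi_Y(M)\{2\}$ is bijective.

By Hilbert's Theorem 90 and the existence of a rational point, the classes that vanish over $\bar k$ form, modulo constants, the group $H^2(k,M\otimes\bar k(X)^*/\bar k^*)$. Their residues are given by the map to $H^2(k,M\otimes\Div X_{\bar k})$. Therefore
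\[\Psi_X(M)=\operatorname{coker}\bigl[H^1(\Delta,M\otimes\Div X_{k_1})\to H^1(\Delta,M\otimes\Pic X_{\bar k})\bigr].\]
Given a lattice $B$, let $M$ be the kernel of a surjection from a free $\Z[\Delta]$-module onto the dual of $B$. Then $H^1(\Delta,M\otimes-)=\hat H^0(\Delta,\Hom(B,-))$. Because $X(k)\ne\emptyset$, every map from a permutation lattice to $\Pic X_{\bar k}$ lifts to $\Div X_{k_1}$. Hence $\Psi_X(M)$ is $\Hom_\Delta(B,\Pic X_{\bar k})$ modulo the maps that factor through a permutation lattice. The same holds for $Y$.

Take for $B$ the two Picard lattices. We find that $\Pic X_{\bar k}\otimes\Z_2\to\Pic Y_{\bar k}\otimes\Z_2$ is invertible modulo maps that factor through permutation modules. By the Krull--Schmidt theorem, these two modules are isomorphic up to $2$-permutation summands. So $\Lambda\otimes\Q_2$ is a difference of representations spanned by $2$-permutation $\Delta$-modules. Taking invariants under $\ker(\Delta\to\Delta_0)$ contradicts the claim.
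\end{proof}

\section{Applications: formulas and the Brauer--Manin obstruction}\label{sapp}

Theorem \ref{main} turns any formula for finite stabilizers into one for arbitrary stabilizers. The main theorem of \cite{LA19} is the formula below for the space $W$, and so we obtain:

\begin{cor}
Let $k$ be a field of characteristic $0$ such that the Sylow $2$-subgroups of $\Gamma_k$ do not have order $2$. Let $V$ be any homogeneous space of a semisimple simply connected $k$-group. Let $W$ be as in Theorem \ref{main}, with fundamental group $1\to H\to\pi\to\Gamma_k\to1$. Then
\[\Br_\nr V\cong\ker\Bigl[H^2(\pi,\bar k^*)\to\prod_D H^2(D,\bar k^*)\Bigr],\]
where $D$ runs over the closed subgroups of $\pi$ such that $D\cap H$ is abelian and the image of $D$ in $\Gamma_k$ is procyclic and torsion-free.\qed
\end{cor}

Properties (a) and (b) also give at once a version of the reduction in \cite{DLA} that attaches to $V$ one single space with finite stabilizers.

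\begin{cor}
Let $k$ be a number field and let $f:W\to V$ be as in Theorem \ref{main}. Then $f$ maps $W(k)$ onto $V(k)$, and it maps $(\prod_vW(k_v))^{\Br_\nr}$ onto $(\prod_vV(k_v))^{\Br_\nr}$. In particular, the Brauer--Manin obstruction is the only obstruction to the Hasse principle for $V$ if and only if it is so for $W$. If it is the only obstruction to weak approximation for $W$, then it is so for $V$.\qed
\end{cor}

We finish with the $p$-primary part. Recall that for $V=G\backslash G'$ with $G'$ semisimple and simply connected, the algebraic Brauer group modulo constants is $H^1(k,\hat G)$. A class $e$ corresponds, up to sign, to its cup product with the torsor $G'\to V$.

\begin{thm}\label{ppart}
Let $k$ be a perfect field of characteristic $p>0$. Let $V=G\backslash G'$, with $G'$ semisimple and simply connected and $G$ any smooth subgroup. Then every class in $\Br_\nr V\{p\}$ is algebraic, and
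\[\Br_\nr V\{p\}=\Sha^1_\cyc(k,\hat G)\{p\}.\]
In particular $\Br_\nr V$ has no $p$-torsion if $k$ is finite or algebraically closed.
\end{thm}

We use three facts on $K=\kappa((t))$, where $\kappa$ is quasi-finite of characteristic $p$, that is, perfect with $\Gamma_\kappa\cong\hat\Z$.
\begin{itemize}
\item One has $H^1(K,G')=1$ \cite[Th\'eor\`eme 4.7]{BT}.
\item The maximal pro-$p$ quotient of $\Gamma_K$ is free of infinite rank, by Artin--Schreier theory.
\item For a $K$-torus $T$, the map $H^2(K,T)\to\Hom(\hat T^{\Gamma_K},\Br K)$ is injective, and the cup product $H^1(K,\hat T)\times H^1(K,T)\to\Br K$ is perfect. This is Tate--Nakayama duality for the class formation of $K$ \cite[Chapters XI and XIII]{Ser}, \cite[I.1.8]{Mil}.
\end{itemize}

\begin{proof}
Let $e\in\Sha^1_\cyc(k,\hat G)$, and choose a sequence $0\to P\to S\to\hat G\to0$ as in \eqref{res1}. Since $\Sha^2_\cyc(k,P)=0$, the class $e$ lifts to $H^1(k,S)$. The corresponding Brauer class is thus the cup product of a constant class with a torsor under a flasque torus. Such a torsor extends over every discrete valuation ring of $k(V)/k$ \cite[Theorem 2.2]{CTS87}. So the class is unramified.

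Conversely, let $\alpha\in\Br_\nr V\{p\}$. As $\Br k\{p\}=0$, it suffices to show that $\alpha$ vanishes over the fixed field $k_\sigma$ of each $\sigma\in\Gamma_k$. Steps 2 and 3 of Section \ref{sexist} give a homogeneous space $V\times_\cG\cN'$ of $G'$, with smooth stabilizers whose identity component is a torus. It is surjective on field-valued points over $V$, so pullback of Brauer classes is injective over every field. We may therefore assume that $G^\circ=T$ is a torus, and that $k=k_\sigma$.

First we note that $\alpha(x)=0$ for all $x\in V(\kappa((t)))$, whenever $\kappa\supset k$ is perfect. Indeed, evaluation is locally constant, and the points lying over the generic point of $V$ are dense, as in Lemma \ref{fibre}. At such a point the $t$-adic valuation restricts to a discrete or trivial valuation of $k(V)/k$. So $\alpha(x)$ lies in $\Br\kappa[[t]]=\Br\kappa$, which has no $p$-torsion.

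Let $Z=T\backslash G'$. Then $Z_{\bar k}\to V$ is Galois with group $\Pi=F(\bar k)\rtimes\Gamma_k$. The variety $Z_{\bar k}$ is rational by the Bruhat decomposition, so $\alpha$ vanishes on it. It has constant units and Picard group $\hat T$. The Hochschild--Serre spectral sequence gives an exact sequence
\[H^2(\Pi,\bar k^*)\to\ker[\Br V\to\Br Z_{\bar k}]\to H^1(\Pi,\hat T).\]
The first group is torsion and has no $p$-torsion, since $\bar k^*$ is uniquely $p$-divisible. Suppose that $\alpha\ne0$. Then its image $e\in H^1(\Pi,\hat T)$ is nonzero.

By \cite[Theorem 23.1.1]{FJ}, followed by perfect closure, there is a quasi-finite field $\kappa\supset k$ with $\Gamma_\kappa\to\Gamma_k$ surjective. The class $e$ stays nonzero over $\kappa$, because inflation is injective on $H^1$. Choose a finite Galois extension $\kappa_1/\kappa$ that splits $T$ and over which every component of $G$ has a point. Put $\Delta=F(\kappa_1)\rtimes\Gal(\kappa_1/\kappa)$. Then $e$ lies in $H^1(\Delta,\hat T)$, and the group $G(\kappa_1)\rtimes\Gal(\kappa_1/\kappa)$ defines a class $\xi\in H^2(\Delta,T(\kappa_1))$.

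Let $\Sigma$ be a Sylow $p$-subgroup of $\Delta$, and put $\kappa'=\kappa_1^\Sigma$ and $K=\kappa'((t))$. By the second fact above, $\Gamma_K\to\Gal(\kappa_1/\kappa')$ lifts to a \emph{surjection} $\rho:\Gamma_K\to\Sigma$. Since $e$ is $p$-primary, $\rho^*e\neq0$. We regard $\rho$ as a cocycle with values in $F$, and we form the twists $T_\rho$ and $Z_\rho\to V_K$.

The obstruction to lifting $\rho$ to a cocycle in $G$ is $\rho^*\xi\in H^2(K,T_\rho)$. As $\rho$ is onto $\Sigma$, every $K$-character $\lambda$ of $T_\rho$ is $\Sigma$-invariant. So $\lambda_*\rho^*\xi$ comes from $H^2(\Sigma,\kappa_1^*)$, which is zero because $\kappa_1^*$ is uniquely $p$-divisible. By duality $\rho^*\xi=0$. The lifted cocycle is trivial in $G'$, so $Z_\rho$ has a $K$-point.

Thus $Z_\rho\cong T_\rho\backslash G'_K$, and $Z_\rho(K)\to H^1(K,T_\rho)$ is surjective. Up to a constant and a sign, the value of $\alpha$ at a point of $Z_\rho(K)$ is the cup product of its image with $\rho^*e$. By duality this function is not constant. This contradicts the vanishing of $\alpha$ on $V(K)$.
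\end{proof}

\begin{rem}
In characteristic $p$, non-reduced finite stabilizers cannot be avoided in Theorem \ref{main}. Over a perfect field, Theorem \ref{ppart} gives $\Br_\nr\{p\}=0$ for a finite \'etale stabilizer. It gives $\Z/p$ for a torus whose character lattice is the augmentation ideal of $(\Z/p)^2$. For non-smooth $G$, Theorem \ref{main} reduces the computation of the $p$-primary part to finite group schemes, but we do not carry out that computation here.
\end{rem}

\appendix
\section{A lemma on $\ell$-adic representations}

Over sufficiently large coefficient rings, a result of this kind goes back to Dress \cite{Dre}. We need coefficients in $\Z_\ell$, so we give a proof. It follows Roquette's reduction to primitive representations.

\begin{lem}\label{odd}
Let $\ell$ be an odd prime and $\Delta$ a finite group. Every $\Q_\ell[\Delta]$-module of finite dimension is an integral combination of representations spanned by $\ell$-permutation modules.
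\end{lem}

\begin{proof}
Such combinations are preserved by induction and inflation. We argue by induction on $|\Delta|$. By Solomon's induction theorem, the trivial character is an integral combination of characters $\operatorname{Ind}_{\Delta'}^\Delta1$ with $\Delta'$ quasi-elementary. By the projection formula we may thus assume that $\Delta=C\rtimes Q$, where $Q$ is a $q$-group and $C$ is cyclic of order prime to $q$. We may also assume that the module $M$ is simple, faithful, and not induced from a proper subgroup. By Clifford's theorem, its restriction to any normal subgroup is then isotypic. So every abelian normal subgroup generates a field in $\operatorname{End}M$, and is cyclic.

Let $D$ be the largest normal $\ell$-subgroup of $\Delta$. Let $B$ be a $\Z_\ell[\Delta]$-lattice spanning $M$, and let $\bar B$ be the module of $D$-coinvariants of $B/\ell B$. We claim that $D$ is cyclic and that $\bar B$ is projective over $\F_\ell[\Delta/D]$.

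If $q\ne\ell$, then $D\subset C$ and $\Delta/D$ has order prime to $\ell$, so the claim is clear. If $q=\ell$, then $D$ is the centralizer of $C$ in $Q$. Since $\ell$ is odd, a noncyclic normal subgroup of $Q$ contains a subgroup $(\Z/\ell)^2$ that is normal in $Q$ \cite[III.7.5]{Hup}. Inside $D$, such a subgroup would be normal in $\Delta$, which is excluded. So $D$ is cyclic. Moreover $\Z_\ell[C]$ acts on $B$ through the ring of integers of an unramified extension of $\Q_\ell$. The group $Q/D$ acts faithfully on the residue field $\F$ of this ring, and $\bar B$ is an $\F$-vector space with a semilinear action of $Q/D$. By Galois descent and the normal basis theorem, $\bar B$ is free over $\F_\ell[Q/D]$. As $Q/D$ is a Sylow $\ell$-subgroup of $\Delta/D$, the claim follows.

If $D=1$, then $B$ is projective and we are done. Otherwise let $D_1\subset D$ be the subgroup of order $\ell$, and let $P\to B$ be a projective cover over $\Z_\ell[\Delta]$. The induced map $(P/\ell P)_D\to\bar B$ is a projective cover over $\F_\ell[\Delta/D]$, hence an isomorphism. So $P$ is free of rank $r=\dim\bar B$ over $\Z_\ell[D]$. On the other hand, $B$ is free of the same rank $r$ over the discrete valuation ring
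\[\Z_\ell[\zeta_{|D|}]=\Z_\ell[D]/\Z_\ell[D]^{D_1}.\]
Therefore $B\cong P/P^{D_1}$. The module $P$ is projective, and $P^{D_1}$ is a direct summand of a sum of copies of $\Z_\ell[\Delta/D_1]$. Both are $\ell$-permutation modules, and $M$ is the difference of the representations that they span.
\end{proof}

\end{document}
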